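# Determinising Automata over Countable Ordinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ordinal automata read transfinite words and can be determinised over the countable ordinals. The known bound on the resulting blow-up is doubly exponential. We show that an automaton of size $s$, counting its states and its limit sets, has a deterministic equivalent with $2^{O(s\log s)}$ states. Safra's bound for $\omega$-words thus extends to all countable ordinals. The limit transitions of our deterministic automata can be given by priorities. We prove a matching lower bound, which holds for arbitrary limit transitions. In terms of the number $n$ of states alone, the cost of determinisation is $2^{2^{n\pm O(\log n)}}$. We also obtain a doubly exponential translation from temporal logic over countable ordinals to deterministic automata.

## 1 Introduction

Büchi's decision procedure for the monadic second-order theory of $\omega$ [2] was soon followed by one for the countable ordinals [3, 4]. It rests on *ordinal automata*, whose state at a limit position depends on the states visited cofinally before it. These automata have since been used for temporal logics [8], and for control problems and games with Zeno behaviour [5, 7]. Like automata on $\omega$-words, they can be determinised.

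For $\omega$-words, the cost of determinisation is well understood. Safra [13] replaced McNaughton's doubly exponential construction [12] by one with $2^{O(n\log n)}$ states, and matching upper and lower bounds are known [6, 14, 17]. For countable ordinals, the corresponding step has been missing. Bedon and Carton [1] gave an algebraic determinisation procedure, and Muchnik [11] gave a construction whose bound is doubly exponential in the number of states. We are not aware of a singly exponential bound even for automata whose limit transitions are defined by priorities.

The difficulty is that the deterministic automaton has to continue after a limit. On an $\omega$-word, Safra's trees answer a single question: is there an accepting run? On a longer word, every set of states stored in these trees has to be recomputed at the limit. For each stored set and each limit transition, we need to know whether some path *through this set* enables the transition. One can start a further tree for each such question, but its sets raise new questions. This recursion can be as deep as the longest chain of limit sets, and it leads to exponentially many trees.

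In this paper, we avoid the recursion. We keep one tree per limit set, and let each node try, in turn, to split its label along every set stored in any of the trees. This forces a node that witnesses a path to lie eventually inside every relevant stored set that contains the path. One tree then answers all questions about its limit set.

We obtain deterministic automata with $2^{O(s\log s)}$ states for automata of size $s$, and we show that this is optimal up to the constant in the exponent. For $n$ states and $m$ limit sets, our bound is $2^{O(mn\log(mn))}$. We also show that a doubly exponential dependence on $n$ alone is unavoidable. By the upper bound, its only source is the number of limit sets.

**Colour-based limit transitions.** We let states carry sets of colours, and let limit transitions depend on the colours seen cofinally. This adds no difficulty to the proofs, and it covers three models at once: the classical automata, automata with priorities in the style of [7], and the simple ordinal automata of [8]. Priorities are a convenient target, because they keep the table of limit transitions no larger than the state space. This matters when determinisation steps are nested.

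**Related work.** Our trees descend from Safra's trees [13] and Schewe's history trees [14]. Nodes that cycle through several obligations are used by Schewe and Varghese for generalised Büchi automata [15]. Our roots, which never accept and pass their states on to new children, follow their root history trees [16]. For the view of such trees as ordered tuples of sets, see [10]. The new ingredients are the split tests that link different trees, and the resulting formula for the stored sets at a limit.

The step to priorities uses latest appearance records [9], which Cristau and Horn [7] adapted to games of ordinal length. Our lower bound adapts the full automata technique and the pumping argument of Yan [17].

## 2 Preliminaries

We write $[k]$ for $\{1,\ldots,k\}$. All ordinals in this paper are countable, and we also refer to them as *times*. A *word* of length $\alpha$ is a function $w:\alpha\to\Sigma$. For a limit ordinal $\lambda$, a property holds *eventually* below $\lambda$ if it holds throughout some interval $[\beta,\lambda)$ with $\beta<\lambda$. It holds *cofinally* if it holds somewhere in every such interval.

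An *ordinal automaton* $\mathcal A=(Q,\Sigma,I,T,\mathsf{col},\Lambda,F)$ consists of

- a finite set $Q$ of states, with initial states $I\subseteq Q$ and final states $F\subseteq Q$,
- a finite alphabet $\Sigma$ and successor transitions $T\subseteq Q\times\Sigma\times Q$,
- a function $\mathsf{col}:Q\to2^\Gamma$, for a finite set $\Gamma$ of colours, and
- limit transitions $\Lambda\subseteq2^\Gamma\times Q$.

Let $w$ have length $\alpha$, and let $\pi$ map an interval $[\beta,\gamma]$ or $[\beta,\gamma)$ with $\gamma\le\alpha$ to $Q$. For a limit $\lambda$ with $\beta<\lambda\le\gamma$, let $\mathsf{cof}_\lambda(\pi)$ be the set of colours that belong to $\mathsf{col}(\pi(\delta))$ for cofinally many $\delta<\lambda$. We call $\pi$ a *path* if

- $(\pi(\delta),w(\delta),\pi(\delta+1))\in T$ whenever $\delta$ and $\delta+1$ are in its domain, and
- $(\mathsf{cof}_\lambda(\pi),\pi(\lambda))\in\Lambda$ for all limits $\lambda>\beta$ in its domain.

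Paths can be cut at any time, and finite or $\omega$-sequences of consecutive paths can be concatenated. The automaton *accepts* $w$ if some path on $[0,\alpha]$ starts in $I$ and ends in $F$. Two automata are *equivalent* if they accept the same words of countable length.

We put $\Lambda(C)=\{q\mid(C,q)\in\Lambda\}$ and call $C$ a *limit set* if $\Lambda(C)\ne\emptyset$. Its *region* is $Q_C=\{q\in Q\mid\mathsf{col}(q)\subseteq C\}$. A path with $\mathsf{cof}_\lambda(\pi)=C$ is eventually in $Q_C$, so we may assume that all regions are non-empty. The *size* of $\mathcal A$ is
$$s=|Q|+\sum_{C\text{ limit set}}\big(|C|+|Q_C|\big).$$

An automaton is *deterministic* if $|I|=1$, $T$ is a function from $Q\times\Sigma$ to $Q$, and $|\Lambda(C)|=1$ whenever $C$ is the set of colours of a non-empty set of states.

An automaton is *classical* if $\Gamma=Q$ and $\mathsf{col}(q)=\{q\}$. With $n$ states and $m$ limit sets, it has size at most $n+2mn$. The cofinal states of a path determine its cofinal colours. Every automaton can therefore be made classical on the same states, and this preserves determinism.

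In a *priority automaton*, the states are linearly ordered, and limit transitions depend only on the greatest state that occurs cofinally. Formally, $\mathsf{col}(q)=\{p\in Q\mid p\le q\}$, and all limit sets are of this form. A priority automaton with $n$ states has size $O(n^2)$.

## 3 Determinisation

We fix an automaton $\mathcal A$ of size $s$ and a word $w$ of length $\alpha$. We first attach a forest to every time $\gamma\le\alpha$, using the paths of $\mathcal A$ on $w$ in the definition. We then show that the forest at a limit can be recovered from information that occurs cofinally before it. This makes the forests the states of a deterministic automaton, which we finally turn into a priority automaton.

### 3.1 Flows and linked history trees

For $P\subseteq Q$, a *$P$-path* is a path that only visits states in $P$. The *$P$-flow* $Z$ started from $S\subseteq P$ at time $\beta$ assigns a set $Z_\gamma$ to each time $\gamma\in[\beta,\alpha]$. This set consists of the last states of the $P$-paths on $[\beta,\gamma]$ that start in $S$.

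**Lemma 3.1.** *Let $L$ and $X$ be $P$-flows that are defined at time $\gamma$, and let $\delta\ge\gamma$.*

1. *$X_\delta$ is the set of last states of the $P$-paths on $[\gamma,\delta]$ that start in $X_\gamma$. In particular, inclusions and equalities between $P$-flows persist.*
2. *Every state in $X_\delta\setminus L_\delta$ is the last state of a $P$-path on $[\gamma,\delta]$ that starts in $X_\gamma\setminus L_\gamma$.*
3. *If $Z$ is a $P'$-flow with $P\subseteq P'$ and $X_\gamma\setminus L_\gamma\subseteq Z_\gamma$, then $X_\delta\setminus L_\delta\subseteq Z_\delta$.*

**Proof.** For (1), we cut and concatenate paths at $\gamma$. For (2), we use (1) and note that a $P$-path that starts in $L_\gamma$ ends in $L_\delta$. Claim (3) follows from (2), as $P$-paths are $P'$-paths. ∎

We maintain an ordered tree $\mathcal T_C$ for each limit set $C$. For a node $v$ of $\mathcal T_C$, we write $C_v=C$ and $P_v=Q_C$. The node carries two sets $L(v)\subseteq X(v)\subseteq P_v$, and its *label* is $l(v)=X(v)\setminus L(v)$. We add the time as a subscript where needed.

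The root of $\mathcal T_C$ has $L=\emptyset$ and $X=Q_C$ at all times. The other nodes are called *working nodes*. For a working node $v$, both $L(v)$ and $X(v)$ are $P_v$-flows, which are started when $v$ is created. These flows remain defined after $v$ has been removed. A working node has two more attributes.

- It has a *name* in $[N]$, where $N=3\sum_C|Q_C|$. The name never changes.
- It has a current *test* from the disjoint union of $C_v$ and $\{0,\ldots,N\}$. The former are *colour tests* and the latter are *split tests*. For each tree, we fix a cyclic order on the tests and a first test.

There is also one permanent node $u_0$ outside the trees. It has the name $0$ and $P_{u_0}=Q$, and $X(u_0)$ is the $Q$-flow started from $I$ at time $0$. Thus, $X(u_0)$ is the set of reachable states. The *named nodes* are $u_0$ and the working nodes.

If a node $v$ has the children $v_1,\ldots,v_k$, listed from oldest to youngest, we maintain the invariant
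$$L(v_1)=L(v),\qquad L(v_{i+1})=X(v_i)\ \text{ for } i<k,\qquad X(v_k)\subseteq X(v). \tag{I}$$
We put $B(v)=X(v_k)$, or $B(v)=L(v)$ if $v$ has no children. The node *hosts* the states in $H(v)=X(v)\setminus B(v)$. By (I), the label of $v$ is the disjoint union of $H(v)$ and the labels of its children. Every state in $Q_C$ therefore has exactly one host in $\mathcal T_C$.

A node $v$ *spawns* a non-empty set $S\subseteq H(v)$ by creating a new youngest child, whose flows $L$ and $X$ are started from $B(v)$ and $B(v)\cup S$, respectively.

#### Transition mechanism

There is one *round* at each time $\gamma\le\alpha$. It starts with the roots, with $u_0$, and with all working nodes that have been created and not removed in earlier rounds. It has four steps.

1. *Advancing the flows.* All flows take their values at time $\gamma$. If $\gamma$ is a limit and a node has had breakpoints (see Step 3) cofinally below $\gamma$, then it is given the first test. All other nodes keep their tests.

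2. *Discarding empty nodes.* We remove the working nodes $v$ with $L(v)=X(v)$.

3. *Passing tests.* A working node $v$ *passes* a colour test if $H(v)=\emptyset$. It passes a split test if it has fewer than two children. It has a *breakpoint* if it passes its current test and no node above it does. In this case, we remove all descendants of $v$, and $v$ moves to the next test.

4. *Creating children.* The tree nodes that are present after Step 3 act as follows.
   - A root $v$ spawns $H(v)$, if this set is non-empty.
   - A node $v$ with a colour test $c$ spawns $\{q\in H(v)\mid c\in\mathsf{col}(q)\}$, if this set is non-empty.
   - Suppose that $v$ has had a breakpoint in this round, and that its new test is the name of a node $u$ that is present after Step 3. If $l(v)\cap X(u)$ and $l(v)\setminus X(u)$ are both non-empty, then $v$ spawns these two sets, in this order.

   The new nodes receive the first test. They take the smallest unused names, in the order of a fixed traversal of the trees.

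A test only changes at a breakpoint or at a limit of breakpoints. A node that keeps its test at a limit has therefore eventually had a constant test, so Step 1 is unambiguous. Note also that a node has no children at the moment it receives a test.

**Lemma 3.2.** *The invariant (I) holds after every step, and $\mathcal T_C$ never has more than $3|Q_C|$ working nodes. In particular, there are always enough names.*

**Proof.** We use induction over the round $\gamma$. Round $0$ starts without working nodes. For $\gamma>0$, any finitely many of the nodes present at the start of the round have coexisted at the end of an earlier round. These nodes therefore respect the bound and have distinct names. They form trees, because a node is always removed together with its descendants.

We claim that (I) held among these surviving nodes at some earlier time. This is clear if $\gamma$ is a successor. For a limit $\gamma$, we use that a node never gains older siblings. The set of older siblings of a surviving node is thus eventually constant, and its members survive as well. Eventually, the surviving children of each surviving node form an initial segment of its children, which proves the claim.

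By Lemma 3.1(1), (I) holds after Step 1. (For a root, $\emptyset$ is a flow, and the inclusion in $Q_C$ is trivial.) Step 2 preserves (I), because the removed nodes have $L=X$. Steps 3 and 4 clearly preserve it.

After Step 3, each working node hosts a state or has at least two children. At most $|Q_C|$ nodes of $\mathcal T_C$ host a state, and they include all leaves. Hence, fewer than $|Q_C|$ nodes have two or more children. The nodes that Step 4 adds to $\mathcal T_C$ have non-empty and pairwise disjoint labels, so there are at most $|Q_C|$ of them. ∎

### 3.2 Crossing a limit

We now fix a limit $\lambda\le\alpha$, to which 'eventually' and 'cofinally' refer.

**Notation.** A node is *stable* if it is present at the start of round $\lambda$. A stable working node is *accepting* if it has breakpoints cofinally. A path $\pi$ is *trapped* in a stable tree node $v$ if $\pi(\gamma)\in l_\gamma(v)$ holds eventually.

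**Lemma 3.3.** *Let $v$ be accepting, let $t$ be one of its tests, and let $\beta<\lambda$. Then $v$ has consecutive breakpoints $\gamma<\gamma'$ in $[\beta,\lambda)$ such that it moves to $t$ at $\gamma$ and passes $t$ at $\gamma'$.*

**Proof.** The first $\omega$ breakpoints of $v$ after $\beta$ all lie below $\lambda$. Step 1 does not change the test of $v$ between two consecutive ones. Along these breakpoints, $v$ therefore runs through its tests in cyclic order. ∎

**Lemma 3.4.** *Let $v$ be an accepting node that exists at time $\beta<\lambda$. Then there is a $P_v$-path $\pi$ on $[\beta,\lambda)$ with $\pi(\beta)\in l_\beta(v)$ and $\mathsf{cof}_\lambda(\pi)=C_v$.*

**Notation.** We write $\beta'\Rightarrow_c\delta$ if every state in $l_\delta(v)$ is the last state of a $P_v$-path on $[\beta',\delta]$ that starts in $l_{\beta'}(v)$ and visits a state with colour $c$.

**Proof.** Let $c\in C_v$ and $\beta'\in[\beta,\lambda)$. We first show that $\beta'\Rightarrow_c\delta$ holds for all sufficiently large $\delta<\lambda$.

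Lemma 3.3 provides breakpoints $\gamma<\gamma'$ in $[\beta',\lambda)$ for the test $c$. When $v$ passes this test at $\gamma'$, each state of $l_{\gamma'}(v)$ is in the label of some child $v'$. This child was created at a time $\eta\in[\gamma,\gamma')$, and $l_\eta(v')$ consists of states of $l_\eta(v)$ with colour $c$. For $\delta\ge\gamma'$, we apply Lemma 3.1(2) to $v$ on $[\gamma',\delta]$, to the respective child $v'$ on $[\eta,\gamma']$, and to $v$ on $[\beta',\eta]$. This gives $\beta'\Rightarrow_c\delta$.

Let $c_0,c_1,\ldots$ list each colour of $C_v$ infinitely often. As $\lambda$ is countable, we can choose $\beta=\beta_0<\beta_1<\cdots$ with supremum $\lambda$ such that $\beta_i\Rightarrow_{c_i}\beta_{i+1}$ for all $i$. (If $C_v=\emptyset$, we take any such sequence of times and use Lemma 3.1(2) without a requirement on colours.)

The sets $l_{\beta_i}(v)$ are finite and non-empty. By König's lemma, there are states $q_i\in l_{\beta_i}(v)$ such that, for all $i$, some $P_v$-path on $[\beta_i,\beta_{i+1}]$ leads from $q_i$ to $q_{i+1}$ and sees $c_i$. The concatenation of these paths sees every colour of $C_v$ cofinally. It sees no other colour, because it stays in $P_v$. ∎

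**Lemma 3.5.** *Let $\pi$ be a path on $[\beta,\lambda)$ such that $C=\mathsf{cof}_\lambda(\pi)$ is a limit set. Then $\pi$ is trapped in an accepting node of $\mathcal T_C$.*

*Proof idea.* As on $\omega$-words, a path that is trapped in a non-accepting node enters one of its children, and can then only move to older siblings. We phrase this in terms of flows, so that limits below $\lambda$ need no separate treatment.

**Proof.** By increasing $\beta$, we may assume that $\pi$ is a $Q_C$-path. It is then trapped in the root of $\mathcal T_C$. Let $v$ be a deepest node of $\mathcal T_C$ in which $\pi$ is trapped, and assume that $v$ is not accepting. We increase $\beta$ further, such that $v$ exists before $\beta$, has no breakpoint in $[\beta,\lambda)$, and contains $\pi$ in its label throughout $[\beta,\lambda)$. If $v$ is a working node, its test is constant on this interval.

We claim that $\pi(\gamma)\notin H(v)$ holds at the end of some round $\gamma\in[\beta,\lambda)$.

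- If $v$ is the root, then $H(v)=\emptyset$ at the end of every round.
- If $v$ has a colour test $c$, we choose $\gamma$ with $c\in\mathsf{col}(\pi(\gamma))$. After Step 4, $v$ hosts no state with colour $c$.
- If $v$ has a split test, then it has at least two children, as it does not pass. These can only be the two children created when $v$ moved to this test. The younger one has the same flow $X$ as $v$, so $H(v)=\emptyset$.

Let $v_1,\ldots,v_k$ be the children of $v$ at the end of this round $\gamma$. Their flows satisfy (I) at all later times, whether or not the nodes are removed. We have $\pi(\gamma)\in X_\gamma(v_k)$, while $\pi$ avoids $L(v_1)=L(v)$ on $[\gamma,\lambda)$.

Let $j$ be minimal such that $\pi(\delta)\in X_\delta(v_j)$ for some $\delta\in[\gamma,\lambda)$. Then $\pi$ stays in $X(v_j)$ from $\delta$ onwards, and it never enters $L(v_j)$. An equality between these two flows would persist, so they differ throughout $[\gamma,\lambda)$. Thus, Step 2 does not remove $v_j$ before $\lambda$. Neither does Step 3, because $v$ is stable and has no breakpoint. Hence, $v_j$ is stable and $\pi$ is trapped in it, contrary to the choice of $v$. ∎

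The tree $\mathcal T_C$ follows all $Q_C$-paths, wherever they come from. The split tests allow us to tell which of the stored flows contain the paths that it finds.

**Lemma 3.6.** *Let $\pi$ be a $P_v$-path that is trapped in an accepting node $v$. Let $u$ be a stable named node with $P_v\subseteq P_u$, such that $\pi$ is eventually in $X(u)$. Then $l(v)\subseteq X(u)$ holds eventually.*

*Proof idea.* At some late time, $v$ splits its label along $X(u)$. It can only pass this test when one of the two parts has vanished, and $\pi$ keeps the part inside $X(u)$ alive.

**Proof.** We apply Lemma 3.3 to the name of $u$. We choose the breakpoints $\gamma<\gamma'$ so late that $u$ exists before $\gamma$ and $\pi$ is in $l(v)\cap X(u)$ throughout $[\gamma,\lambda)$. By Lemma 3.1(3), it suffices to establish the inclusion at one time.

Assume that it fails at $\gamma$. Then $v$ creates two children $v_1$ and $v_2$ in round $\gamma$, with
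$$\pi(\gamma)\in l_\gamma(v_1)\subseteq X_\gamma(u),\qquad L(v_1)=L(v),\qquad L(v_2)=X(v_1),\qquad X(v_2)=X(v).$$
Step 3 does not remove them before round $\gamma'$. As $v$ passes its split test at $\gamma'$, one of them has by then been removed in Step 2, and its two flows agree at $\gamma'$.

This child is not $v_1$, because $\pi$ stays in $X(v_1)$ and avoids $L(v)$. It is therefore $v_2$, and $X_{\gamma'}(v_1)=X_{\gamma'}(v)$. Lemma 3.1(3), applied to $v_1$, now gives $l_{\gamma'}(v)=l_{\gamma'}(v_1)\subseteq X_{\gamma'}(u)$. ∎

**Corollary 3.7.** *Every stable named node $u$ satisfies*
$$X_\lambda(u)=P_u\cap\bigcup\big\{\Lambda(C_v)\ \big|\ v\text{ is accepting, }P_v\subseteq P_u,\text{ and eventually }l(v)\subseteq X(u)\big\}.$$

**Proof.** Let $v$ be as on the right-hand side, and let $q\in P_u\cap\Lambda(C_v)$. We choose $\beta<\lambda$ with $l_\beta(v)\subseteq X_\beta(u)$. The path from Lemma 3.4 is a $P_u$-path that starts in $X_\beta(u)$, and it can be extended by $q$ at time $\lambda$. Thus, $q\in X_\lambda(u)$.

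Conversely, let $q\in X_\lambda(u)$. For some $\beta<\lambda$, there is a $P_u$-path $\pi$ on $[\beta,\lambda]$ from $X_\beta(u)$ to $q$. This path stays in $X(u)$, and $C=\mathsf{cof}_\lambda(\pi)$ is a limit set with $q\in\Lambda(C)$. We have $Q_C\subseteq P_u$: this is trivial for $u=u_0$, and it follows from $C\subseteq C_u$ otherwise. By Lemma 3.5, $\pi$ is trapped in an accepting node $v$ of $\mathcal T_C$. Lemma 3.6, applied to a final segment of $\pi$ below $\lambda$, shows that $l(v)\subseteq X(u)$ holds eventually. ∎

### 3.3 The deterministic automaton

The *configuration* $d_\gamma$ consists of the trees at the end of round $\gamma$, with their names, their tests, and the current values of their sets $L$ and $X$. It also contains the set $X_\gamma(u_0)$ and the following *marks* from $[N]\times\{+,-\}$:

- $(i,+)$, if a node with the name $i$ has a breakpoint in round $\gamma$, and
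- $(i,-)$, if no node has the name $i$ after Step 3 of round $\gamma$.

#### Estimation of the configurations

A label is the union of the sets hosted in the respective subtree, and the labels determine $L$ and $X$ by (I). A configuration is therefore described by

- the parent, the position among its siblings, and the test of the node with each name, or the information that the name is unused,
- the host of $q$ in $\mathcal T_C$, for each limit set $C$ and each $q\in Q_C$, and
- one bit for each state, to describe $X(u_0)$, and one bit for each mark.

As $N\le3s$, these are $O(s)$ entries with $s^{O(1)}$ possible values each. The set $D$ of all such descriptions has $2^{O(s\log s)}$ elements.

**Lemma 3.8.** *There are functions $\mathsf{next}$ and $\mathsf{lim}$, which do not depend on $w$, with the following properties.*

1. *$d_{\gamma+1}=\mathsf{next}(d_\gamma,w(\gamma))$ for all $\gamma<\alpha$.*
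2. *$d_\lambda=\mathsf{lim}(d,K)$ for all limits $\lambda\le\alpha$, where $d$ is any configuration that occurs cofinally below $\lambda$, and $K$ is the set of marks that occur cofinally below $\lambda$.*

**Proof.** Steps 2 to 4 and the marks only depend on the finite data present after Step 1. It suffices to determine these data. At a successor, a $P$-flow $Z$ satisfies
$$Z_{\gamma+1}=\{q\in P\mid(p,w(\gamma),q)\in T\text{ for some }p\in Z_\gamma\},$$
which proves (1).

At a limit $\lambda$, a name $i\in[N]$ belongs to a stable node if, and only if, $(i,-)\notin K$. Indeed, a stable node with this name prevents the mark in all rounds between its creation and $\lambda$. Conversely, assume that the mark does not occur in $[\beta,\lambda)$. Then some node has the name $i$ at the end of round $\beta$. This node is not removed before $\lambda$, as its removal would produce the mark. Moreover, a stable node with the name $i$ is accepting if, and only if, $(i,+)\in K$.

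The configuration $d$ occurs arbitrarily late below $\lambda$, so it has every property of configurations that holds eventually. It thus shows the stable nodes under their names, their parents and sibling order, and the tests of the non-accepting ones.

For a stable working node $v$ and a stable named node $u$ with $P_v\subseteq P_u$, the truth value of $l(v)\subseteq X(u)$ is eventually constant by Lemma 3.1(3). It can therefore be read from $d$ as well. Corollary 3.7 now provides the sets $X_\lambda$ of all stable named nodes, and (I) provides the sets $L_\lambda$. ∎

**Construction.** We extend $\mathsf{next}$ and $\mathsf{lim}$ arbitrarily to arguments that never occur. The classical automaton $\mathcal D$ has the states $D$, the initial state $d_0$, which does not depend on $w$, and the successor function $\mathsf{next}$. For each non-empty $S\subseteq D$, we fix some $d\in S$ and let the limit transition from $S$ lead to $\mathsf{lim}(d,K)$, where $K$ is the set of all marks that occur in $S$. A configuration is final if $X(u_0)\cap F\neq\emptyset$.

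By Lemma 3.8 and transfinite induction, the run of $\mathcal D$ on $w$ is $(d_\gamma)_{\gamma\le\alpha}$. As $X_\alpha(u_0)$ is the set of states that $\mathcal A$ can reach on $w$, we obtain:

**Theorem 3.9.** *$\mathcal D$ is deterministic, is equivalent to $\mathcal A$, and has $2^{O(s\log s)}$ states.*

### 3.4 Determinising to priority automata

A limit transition of $\mathcal D$ uses only one cofinal configuration and a subset of the $2N$ marks. We can therefore keep a latest appearance record of the marks, rather than of the states.

**Theorem 3.10.** *Every ordinal automaton of size $s$ has an equivalent deterministic priority automaton with $2^{O(s\log s)}$ states.*

**Proof.** The states are the triples $(d,\sigma,h)$, where $d\in D$, the list $\sigma$ is a permutation of the marks, and $0\le h\le2N$. There are $|D|\cdot(2N+1)!=2^{O(s\log s)}$ of them. We order them linearly such that a larger $h$ gives a greater state.

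To *enter* a configuration $d'$ from a list $\sigma$ means to go to $(d',\sigma',h')$, defined as follows. The list $\sigma'$ is obtained from $\sigma$ by moving the marks of $d'$ to the front, retaining the order within both parts. The number $h'$ is the last position in $\sigma$ of a mark of $d'$, or $0$ if $d'$ has no marks.

The initial state is $(d_0,\sigma,0)$ for an arbitrary $\sigma$, and a state is final if its configuration is final. From $(d,\sigma,h)$, on reading $a$, we enter $\mathsf{next}(d,a)$ from $\sigma$. At a limit whose greatest cofinal state is $(d,\sigma,h)$, we enter $\mathsf{lim}(d,K')$ from $\sigma$, where $K'$ consists of the first $h$ entries of $\sigma$.

For all $\beta<\gamma$, the list at time $\gamma$ is an update of the list at some time in $[\beta,\gamma)$. By transfinite induction, a property of the list therefore persists for as long as all updates preserve it.

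We show by induction that the configuration at time $\gamma$ is $d_\gamma$. Only a limit $\lambda$ needs an argument. Let $K$ be the set of cofinal marks, and let $k=|K|$. Eventually, only marks from $K$ occur. Once a mark has occurred after this point, it stays ahead of all marks outside $K$. Thus, eventually, the first $k$ entries of the list form the set $K$, and $h\le k$.

If $h<k$ held eventually, then the $k$-th entry would eventually be constant, and this mark would not occur again. This contradicts its membership in $K$. The greatest cofinal state $(d,\sigma,h)$ therefore has $h=k$ and $K'=K$. Its configuration $d$ occurs cofinally, so $\mathsf{lim}(d,K')=d_\lambda$ by Lemma 3.8. ∎

**Corollary 3.11.** *An automaton with $n$ states has an equivalent deterministic priority automaton with*

1. *$2^{O(mn\log(mn))}$ states, if it is classical and has $m\geq1$ limit sets,*
2. *$2^{O(n^2\log n)}$ states, if it is a priority automaton, and*
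3. *$2^{O(n^22^n)}$ states in every case.*

For (3), we make the automaton classical and use $m\le2^n$. Projecting the alphabet preserves priority automata, and a deterministic one is complemented by exchanging final and non-final states. By (2), each block of set quantifiers in a monadic second-order formula therefore costs a single exponential over the countable ordinals.

**Corollary 3.12.** *Let $\varphi$ be a formula of linear temporal logic with strict until and since that has $k$ subformulas. The models of $\varphi$ of countable ordinal length are recognised by a deterministic priority automaton with $2^{2^{O(k)}}$ states.*

**Proof.** Let $\Phi$ consist of the subformulas of $\varphi$ and their negations. Demri and Rabinovich [8, Section 2.3] construct an automaton whose locations are subsets of $\Phi$, such that the models of $\varphi$ are exactly the projections of its accepting runs to the atomic propositions. Its limit transitions, and its acceptance of runs of limit length, depend on the set of formulas that eventually belong to every location. A run of successor length is accepted by its last location.

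We put $\mathsf{col}(q)=\Phi\setminus q$, so that this set of formulas is the complement of the set of cofinal colours. Each location reads the letter given by its atomic propositions. We add a single final state without outgoing transitions, which can be entered whenever the run so far is accepting. The resulting ordinal automaton has size $2^{O(k)}$, and Theorem 3.10 applies. ∎

## 4 Lower Bound

We now show that Theorem 3.10 is optimal up to the constant in the exponent. The bound holds for deterministic automata with arbitrary limit transitions, even if they only have to be correct on words of length $\omega$.

### 4.1 Full automata

Let $k\ge2$, $g\ge0$, and $1\le m\le\binom{g}{\lfloor g/2\rfloor}$. We take a set $M=\{a_1,\ldots,a_k,b_1,\ldots,b_k\}$, a set $G$ of $g$ further states, and two more states $z$ and $\top$. We fix distinct subsets $G_1,\ldots,G_m$ of $G$ with $\lfloor g/2\rfloor$ elements each.

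The classical automaton $\mathcal F$ has these $2k+g+2$ states and is defined as follows.

- Its letters are the binary relations on $M\cup G\cup\{z\}$, and $(p,\sigma,q)$ is a transition if $(p,q)\in\sigma$.
- Its initial states are $a_1,\ldots,a_k$, and its only final state is $\top$.
- Its limit transitions are $(M\cup G_j\cup\{z\},\top)$ for $j\in[m]$.

A *ranking* is a tuple $f=(f_1,\ldots,f_m)$ of permutations of $[k]$. We call $f_j(x)$ the *$j$-rank* of $a_x$.

**Lemma 4.1.** *For all rankings $f$ and $f'$, there is a finite word $w_{f,f'}$ with the following properties. Every path over it that starts in some $a_x$ ends in some $a_y$. There is a path from $a_x$ to $a_y$ that visits exactly the states in $V$ if, and only if, for some $j\in[m]$,*

- *$f_j(x)=f'_j(y)$ and $V=M\cup G_j$, or*
- *$f_j(x)>f'_j(y)$ and $V=M\cup G_j\cup\{z\}$.*

**Proof.** For each triple $(j,x,y)$ with $f_j(x)\ge f'_j(y)$, we define a *detour*. Let $p_1,\ldots,p_r$ list the states of $G_j$, followed by $z$ if the inequality is strict. Let $p_0=a_x$ and $p_{r+1}=b_y$. The detour consists of the letters $\mathrm{id}_M\cup\{(p_i,p_{i+1})\}$ for $i=0,\ldots,r$.

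The word $w_{f,f'}$ consists of all detours, followed by the letter $\{(b_y,a_y)\mid y\in[k]\}$, followed by $2k$ copies of a letter that permutes $M$ in a single cycle.

A path from $a_x$ must follow a detour in order to survive the letter after the detours. It cannot follow two, because it waits in $b_y$ after the first. It then moves to $a_y$, visits all of $M$, and returns to $a_y$. Conversely, every detour from $a_x$ provides such a path. ∎

### 4.2 Lower bounds

**Theorem 4.2.** *A deterministic ordinal automaton that agrees with $\mathcal F$ on the words of length $\omega$ has at least $(k!)^m$ states.*

**Proof.** Let $E=(k!)^m$, let $f^0,\ldots,f^{E-1}$ list all rankings, and put
$$u=w_{f^0,f^1}\,w_{f^1,f^2}\cdots w_{f^{E-1},f^0}.$$
We call these factors *blocks*.

We first show that $\mathcal F$ rejects $u^\omega$. Assume that a run visits exactly $M\cup G_j\cup\{z\}$ infinitely often. As $G_i\not\subseteq G_j$ for $i\ne j$, it eventually crosses every block with the index $j$. From then on, its $j$-rank at the block boundaries never increases, and it decreases with each visit to $z$. This is impossible.

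Let $\mathcal B$ be a deterministic automaton that agrees with $\mathcal F$ on $\omega$-words, and assume that it has fewer than $E$ states. We choose $e\ge0$ and $t\ge1$ such that $\mathcal B$ is in the same state after $u^e$ and after $u^{e+t}$. Starting after $u^e$, it is also in the same state at the beginning of two of the next $E$ blocks.

This gives a factorisation $u^t=v_1v_2v_3$ at block boundaries, where $v_2$ is read along a loop of $\mathcal B$, begins with a ranking $f$, and ends with a ranking $f'\ne f$. The runs of $\mathcal B$ on $u^\omega$ and on
$$w'=u^e(v_1v_2v_2v_3)^\omega$$
visit the same states infinitely often. They reach the same state at time $\omega$, so $\mathcal B$ rejects $w'$.

We choose $j$ with $f_j\ne f'_j$. As both are permutations, there is an $x$ with $f_j(x)>f'_j(x)$. Let $\ell=f'_j(x)$. We build a run of $\mathcal F$ on $w'$ that starts with the $j$-rank $\ell$, crosses each block with the index $j$, and leaves each block with the $j$-rank $\ell$.

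At the end of the first copy of $v_2$ in each period, this run is in $a_x$. The next block begins with the ranking $f$, under which $a_x$ has a $j$-rank above $\ell$. By Lemma 4.1, the run can cross this block through $z$. In all other blocks, it keeps its rank. The run visits exactly $M\cup G_j\cup\{z\}$ infinitely often. Thus, $\mathcal F$ accepts $w'$, which is a contradiction. ∎

We use three choices of parameters.

- For $g=0$ and $m=1$, the automaton $\mathcal F$ has size $6k+4$, and the bound is $k!$.
- For large $n$, the choice $k=\lfloor n/4\rfloor$ and $g=n-2k-2$ allows for every $m\le2^{n/3}$, and the bound is $2^{\Omega(mn\log n)}$.
- For $k=2$, $g=n-6$, and the largest possible $m$, the bound is $2^{\Omega(2^n/\sqrt n)}$.

When $m$ grows faster than every polynomial in $n$, a factor of order $\log m/\log n$ remains between the exponents of the second bound and of Corollary 3.11(1). With Theorem 3.10 and Corollary 3.11, we obtain:

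**Corollary 4.3.** *Over the countable ordinals, the worst-case number of states needed for determinisation is*

1. *$2^{\Theta(s\log s)}$ for automata of size at most $s$,*
2. *$2^{\Theta(mn\log n)}$ for classical automata with $n$ states and $m$ limit sets, where $1\le m\le n^{O(1)}$, and*
3. *$2^{2^{n\pm O(\log n)}}$ for arbitrary automata with $n$ states.*

*These bounds hold both for deterministic priority automata and for deterministic automata with arbitrary limit transitions.*
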